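\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}

\title[Odd-order products of conjugate involutions]{On the proportion of odd-order products of conjugate involutions in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

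\begin{document}

\begin{abstract}
Let $t$ be an involution in a finite simple classical group $S$ of dimension $n$ over a field of odd order $q$. We determine, up to absolute constants, the proportion of $g\in S$ for which $tt^g$ has odd order. It is $k^{-\gamma(q)}$, where $k\le n/2$ is the dimension of the smaller eigenspace of a lift of $t$, and $\gamma(q)=\frac34-\frac{2}{3(q^2-1)_2}$.

This improves the lower bound $c/n$ of Parker and Wilson to $c/n^{3/4}$, and shows that $3/4$ is the optimal exponent. The same exponent gives the worst-case number of random elements that Bray's algorithm needs to generate the full centraliser of an involution.

The proof rests on an approximate factorisation of a cycle index for the skew-adjoint operators that anticommute with a lift of $t$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a finite group, let $t\in S$ be an involution, and put
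$$\pi(S,t)\coloneqq\frac{|\{g\in S\mid tt^g\text{ has odd order}\}|}{|S|}.$$
This proportion governs Bray's algorithm \cite{Bray}, the standard method for computing $C_S(t)$ in matrix groups and black box groups. The algorithm draws a uniformly random $g\in S$. If $tt^g$ has order $2j+1$, it returns $g(tt^g)^j$, which, by an observation of Parker, is uniformly distributed in $C_S(t)$. If $tt^g$ has order $2j$, it returns the involutions $(tt^g)^j$ and $(tt^{g^{-1}})^j$ of $C_S(t)$. Thus $1/\pi(S,t)$ is the expected number of draws spent on one uniformly random element of the centraliser.

Following early estimates of Borovik \cite{Borovik}, Parker and Wilson \cite{PW} proved that there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:PW}
\pi(S,t)\ge c/r
\end{equation}
for every involution $t$ in a finite simple group $S$ of Lie type of rank $r$ in odd characteristic. This is the estimate used in the analysis of recognition algorithms (see, for instance, \cite[Theorem~2.5]{LO} and \cite{BY}). Characteristic $2$ was considered by Liebeck \cite{Liebeck}. To our knowledge, \eqref{eq:PW} has not been improved for general involutions, and the true order of magnitude of $\pi(S,t)$ has remained unknown. In this article we determine it.

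Let $q$ be odd, and let $S$ be one of the simple groups
\begin{equation}\label{eq:groups}
\PSL_n(q),\quad \mathrm{PSU}_n(q),\quad \mathrm{PSp}_n(q),\quad \mathrm{P}\Omega^{\epsilon}_n(q)\ \ (n\ge7).
\end{equation}
A matrix representing an involution $t\in S$ has scalar square, so it has exactly two eigenspaces over the algebraic closure. Let $k=k(t)\le n/2$ be the smaller of their dimensions. Write $(a)_2$ for the largest power of $2$ dividing an integer $a$, and define
$$\gamma(q)\coloneqq\frac34-\frac{2}{3(q^2-1)_2}.$$
Our main result is the following.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for every group $S$ in \eqref{eq:groups} and every involution $t\in S$,
$$c\,k^{-\gamma(q)}\le\pi(S,t)\le C\,k^{-\gamma(q)}.$$
\end{thm}

We have $2/3\le\gamma(q)<3/4$, and Table \ref{tab:gamma} lists the first values.

\begin{table}[h]\centering
\caption{The exponent in Theorem \ref{main}}\label{tab:gamma}
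\begin{tabular}{lccc}\toprule
$q$ & $\pm3 \bmod 8$ & $\pm7 \bmod 16$ & $\pm15 \bmod 32$\\ \midrule
$\gamma(q)$ & $2/3$ & $17/24$ & $35/48$\\ \bottomrule
\end{tabular}
\end{table}

\begin{coro}\label{cor:rank}
There is an absolute constant $c>0$ such that $\pi(S,t)\ge c\,r^{-3/4}$ for every involution $t$ in a finite simple group $S$ of Lie type of rank $r$ in odd characteristic. The exponent $3/4$ cannot be lowered in any of the four families \eqref{eq:groups}.
\end{coro}

Let $N(S,t)$ be the least $N$ such that, with probability at least $1/2$, the elements returned by $N$ independent draws of Bray's algorithm generate $C_S(t)$.

\begin{coro}\label{cor:bray}
There are absolute constants $c,C>0$ such that the following hold for every group $S$ in \eqref{eq:groups} and every involution $t\in S$.
\begin{enumerate}
\item $N(S,t)\le C\,k^{\gamma(q)}\le C\,n^{3/4}$.
\item If $C_S(t)$ is not generated by involutions, then $N(S,t)\ge c\,k^{\gamma(q)}$. This applies to every involution of $\PSL_n(q)$ when $n$ is odd and $q\equiv1\pmod 4$.
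\end{enumerate}
In particular, the exponent $3/4$ in $(1)$ is optimal.
\end{coro}

The even-order branch of the algorithm has been studied for \emph{strong} involutions, whose eigenspaces have dimensions between $n/3$ and $2n/3$. Praeger and Seress \cite{PS} and Dixon, Praeger and Seress \cite{DPS} treated linear groups, and Glasby, Praeger and Roney-Dougal \cite{GPR} treated unitary groups. In those cases $O(\log n)$ draws give a subgroup containing the last term of the derived series of the centraliser. Corollary \ref{cor:bray} shows that the full centraliser can cost far more.

The exponent $3/4$ also occurs in the lower bound of Guest and Praeger \cite{GP} for the proportion of \emph{all} elements of odd order in symplectic and orthogonal groups. In linear and unitary groups that proportion can be nearly as small as $1/n$ (see \cite{BGPW}), which might suggest that \eqref{eq:PW} is sharp there. It is not, because $tt^g$ is conjugate to its inverse. In all four families, its eigenvalues therefore come from cyclic groups of both orders $q^d-1$ and $q^d+1$, and one of these orders is twice an odd number.

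Our main tool is a cycle index in the sense of Kung \cite{Kung}, Stong \cite{Stong} and Fulman \cite{Fulman}. Its use was suggested by Anzanello's work on derangements in affine classical groups \cite{Anzanello}. There, the required proportion is read off from a product over irreducible polynomials, and the factor of the eigenvalue $1$ is split off and handled as a separate sum over partitions. A similar splitting arises for pairs of involutions. The factor of the eigenvalue $1$ absorbs the difference between the two eigenspaces of $t$, and the remaining factors determine the exponent. Generating functions for pairs of involutions in linear and unitary groups already appear in \cite{PS,DPS,GPR}. The new ingredient here is a single class equation (Lemma \ref{class}), which covers all involutions in all four families and gives bounds in both directions.

\section{Preliminaries}
The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are absolute. In particular, they do not depend on $n$, $q$ or $t$. We write $\K$ for the algebraic closure of $\F_q$.

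\subsection*{Group theory preliminaries}
Let $E=\F_q\times\F_q$ in the linear case, $E=\F_{q^2}$ in the unitary case, and $E=\F_q$ otherwise. Let $\mu\mapsto\bar\mu$ be, respectively, the exchange of the two factors, the $q$th power map, and the identity. Equip $V=E^n$ with a non-degenerate form $\langle\,,\rangle$, which is Hermitian in the first two cases and alternating or symmetric in the other two. Let $a\mapsto a^*$ be the adjoint map on $\cA\coloneqq\End_E(V)$. Then
$$G\coloneqq\{g\in\cA\mid g^*g=1\}$$
is $\GL_n(q)$, $\U_n(q)$, $\Sp_n(q)$ or $\Or^\epsilon_n(q)$. In the linear case the matrix $g$ corresponds to the pair $(g,g^{-\top})$, and eigenvalues always refer to the first component. Let $\Omega\le G$ be $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $\Sp_n(q)$ or $\Omega_n^\epsilon(q)$. Then $S$ is the image of $\Omega$ modulo the scalars $E^1\coloneqq\{\mu\in E\mid\mu\bar\mu=1\}$.

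Let $T\in G$ represent $t$, write $T^2=\nu\in E^1$, and put $K\coloneqq C_G(T)$. There are two possibilities.
\begin{itemize}
\item[(I)] $\nu$ is a square in $E^1$. We rescale $T$ so that $\nu=1$. Then $V=U\perp W$, where $U$ and $W$ are the eigenspaces of $T$, and $U$ has dimension $k$.
\item[(II)] $\nu$ is not a square in $E^1$. Then $E[T]$ is a quadratic \'etale extension of the field of its self-adjoint elements, and the form on $V$ is the trace of a Hermitian or skew-Hermitian form over $E[T]$. In particular $k=n/2$.
\end{itemize}
The classification of forms over finite fields (see \cite{Wall}) gives the groups $K$ in Table \ref{tab:K}, together with the following fact.
\begin{itemize}
\item[$(\dagger)$] Once the kind of form and $\nu$ are fixed, the pair $(V,T)$ is determined up to isometry by the dimensions of the eigenspaces of $T$. The only exception is the orthogonal case of type (I), where one must also prescribe the discriminants $\disc U$ and $\disc W$, that is, the Gram determinants modulo squares.
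\end{itemize}
Table \ref{tab:K} also defines an integer $\kappa$, and we put
$$m\coloneqq\lfloor k/\kappa\rfloor,\qquad\text{so that } m\ge1\text{ and }m\asymp k.$$

\begin{table}[h]\centering
\caption{The centraliser $K$ and the integer $\kappa$}\label{tab:K}
\begin{tabular}{llclc}\toprule
$G$ & $K$ in type (I) & $\kappa$ & $K$ in type (II) & $\kappa$\\ \midrule
$\GL_n(q)$ & $\GL_k(q)\times\GL_{n-k}(q)$ & 1 & $\GL_{n/2}(q^2)$ & 1\\
$\U_n(q)$ & $\U_k(q)\times\U_{n-k}(q)$ & 1 & $\GL_{n/2}(q^2)$ & 1\\
$\Sp_n(q)$ & $\Sp_k(q)\times\Sp_{n-k}(q)$ & 2 & $\GL_{n/2}(q)$ or $\U_{n/2}(q)$ & 1\\
$\Or^\epsilon_n(q)$ & $\Or(U)\times\Or(W)$ & 1 & $\GL_{n/2}(q)$ or $\U_{n/2}(q)$ & 2\\ \bottomrule
\end{tabular}
\end{table}

Let $\cB\coloneqq C_{\cA}(T)$, and define the $\F_q$-spaces
\begin{align*}
\fg&\coloneqq\{a\in\cA\mid a^*=-a\}, & \fk&\coloneqq\fg\cap\cB,\\
\fp&\coloneqq\{X\in\fg\mid TX=-XT\}, & \fs&\coloneqq\{s\in\cB\mid s^*=s\}.
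\end{align*}
Since $q$ is odd, $\fg=\fk\oplus\fp$ and $\cB=\fk\oplus\fs$. The order formulas for the classical groups give
\begin{equation}\label{eq:orders}
|G|\asymp|\fg|\qquad\text{and}\qquad|K|\asymp|\fk|.
\end{equation}

\begin{lemma}\label{cayley}
Let $\fp_{\mathrm{odd}}$ be the set of $X\in\fp$ such that $1-X$ is invertible and $(1+X)(1-X)^{-1}$ has odd order. Then $\pi(S,t)\asymp|\fp_{\mathrm{odd}}|/|\fp|$.
\end{lemma}
\begin{proof}
Let $I_S$ be the set of elements of odd order in $S$ inverted by $t$, and let $I_G$ be the set of elements of odd order in $G$ inverted by $T$. If $u\in I_S$, then $u=w^2$ for some $w\in\langle u\rangle$, and $u=tt^w$. Hence $\pi(S,t)=|I_S|/|t^S|$.

The same argument shows that every $h\in I_G$ is a commutator $[T,w]$, and so lies in $\Omega$. We thus have a map $I_G\to I_S$. It is injective, because the only scalars inverted by $T$ are $\pm1$, and $h$ and $-h$ cannot both have odd order. To see that it is onto, take $u=tt^w\in I_S$ and a lift $\hat w$ of $w$. Then $h=[T,\hat w]$ is a lift of $u$ which is inverted by $T$. Some odd power of $h$ is scalar, hence equal to $\pm1$, and so $h$ or $-h$ lies in $I_G$.

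The Cayley transform $X\mapsto h=(1+X)(1-X)^{-1}$ is a bijection from the set of $X\in\fg$ with $1-X$ invertible onto the set of $h\in G$ with $1+h$ invertible. The latter set contains all elements of odd order, and $T$ inverts $h$ exactly when $X\in\fp$. Therefore $|I_S|=|I_G|=|\fp_{\mathrm{odd}}|$.

Finally, if $T^g=\mu T$ with $\mu\in E^1$, then $\mu=\pm1$. So the preimage of $C_S(t)$ in $\Omega$ contains $K\cap\Omega$ with index at most $2$. In the linear and unitary cases $K$ contains elements of every determinant occurring in $G$, so $G=\Omega K$. In the other cases $|G:\Omega|\le4$. By \eqref{eq:orders}, $|t^S|\asymp|G:K|\asymp|\fp|$.
\end{proof}

\subsection*{Polynomial preliminaries}
From now on, $\phi$ denotes a monic irreducible polynomial in $\F_q[z]$, and $Q_\phi\coloneqq q^{\deg\phi}$.

Let $\overline V=\overline U\oplus\overline W$ be the decomposition of the natural $n$-dimensional module over $\K$ into eigenspaces of $T$, with $\dim\overline U=k$. Each $X\in\fp$ maps $\overline U$ to $\overline W$ and $\overline W$ to $\overline U$. As a module for $T$ and $X$, the space $\overline V$ is a direct sum of indecomposable modules of the following two kinds.
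\begin{itemize}
\item \emph{Blocks} $J(a,i)$, with $a\in\K^\times$ and $i\ge1$. Here $X^2$ acts on each eigenspace of $T$ as a single Jordan block of size $i$ with eigenvalue $a$.
\item \emph{Strings}, with a basis $v,Xv,\dots,X^{i-1}v$, where $X^iv=0$ and $v$ lies in $\overline U$ or in $\overline W$.
\end{itemize}
Indeed, on the part where $X$ is invertible it identifies the two eigenspaces of $T$, and on the part where $X$ is nilpotent it has a Jordan basis of eigenvectors of $T$.

The blocks $J(a,i)$ and $J(a^q,i)$ have equal multiplicities. This is clear when $X$ is a matrix over $\F_q$. In the unitary case it holds because $X^2$ is self-adjoint, and hence similar to its conjugate.

If $\kappa=2$, then all these multiplicities are even. For in this case $X^2$ is self-adjoint for an alternating form on $\overline U$ which is non-degenerate on the part where $X^2$ is invertible: take $\langle u,v\rangle$ in the symplectic case and $\langle Xu,v\rangle$ in the orthogonal case. For such an operator $A$, every space $\ker(A-a)^i$ is the radical of an alternating form, and so has even dimension.

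For $\phi\neq z$ with root $a$, we may therefore define a partition $\lambda_\phi(X)$, in which the number of parts of size $i$ is the multiplicity of $J(a,i)$ divided by $\kappa$. Put $j_\phi(X)\coloneqq|\lambda_\phi(X)|$. Since $\kappa\sum_{\phi\ne z}j_\phi(X)\deg\phi\le k$, there is a unique integer $j_z(X)\ge0$ such that
$$f_X\coloneqq\prod_\phi\phi^{\,j_\phi(X)}$$
has degree $m$. The strings meet $\overline U$ in total dimension
\begin{equation}\label{eq:strings}
k-\kappa\,(m-j_z(X))\le 2j_z(X)+1.
\end{equation}

Call $a\in\K$ \emph{good} if $a\ne1$ and $(1+\xi)/(1-\xi)$ has odd order, where $\xi^2=a$. This does not depend on the sign of $\xi$, and $0$ is good. Call a polynomial \emph{good} if all its roots are. Unipotent matrices have odd order, so Lemma \ref{cayley} gives
\begin{equation}\label{eq:reduction}
\pi(S,t)\asymp\frac{|\{X\in\fp\mid f_X\text{ is good}\}|}{|\fp|}.
\end{equation}

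\begin{lemma}\label{count}
The following hold for all $d,r\ge1$.
\begin{enumerate}
\item The number of good $\phi$ of degree $d$ for which $\phi(0)$ is a non-square in $\F_q$ is $\frac{q^d}{d}\left(\frac14+O(q^{-d/2})\right)$.
\item $\displaystyle\sum_{\phi\text{ good},\ \deg\phi\le r}Q_\phi^{-1}=(1-\gamma(q))\log r+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=q^d$ and $a\in\F_Q\setminus\{0,1\}$. Put $\eta=1$ if $a$ is a square in $\F_Q$, and $\eta=-1$ otherwise. If $\xi^2=a$ and $\zeta=(1+\xi)/(1-\xi)$, then $\xi^Q=\eta\xi$, and so $\zeta^{Q-\eta}=1$. Conversely, each pair $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$ and $\zeta^{Q-\eta}=1$ arises from exactly one such $a$. Hence the number of non-zero good $a\in\F_Q$ with a given value of $\eta$ is
$$\frac12\left(\frac{Q-\eta}{(Q-\eta)_2}-1\right).$$
If $\eta\equiv-Q\pmod4$, then $(Q-\eta)_2=2$. This is precisely the case in which $-a$ is a non-square in $\F_Q$. For the other value of $\eta$ we have $(Q-\eta)_2=\frac12(Q^2-1)_2=\frac12(q^2-1)_2(d)_2$.

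Only $O(q^{d/2})$ elements of $\F_Q$ lie in proper subfields. If $a$ has degree $d$ and minimal polynomial $\phi$, then $\phi(0)$ is the norm of $-a$, which is a square in $\F_q$ exactly when $-a$ is a square in $\F_Q$. This proves (1), and it shows that the total number of good $\phi$ of degree $d$ is
$$\frac{q^d}{d}\left(\frac14+\frac1{(q^2-1)_2\,(d)_2}+O(q^{-d/2})\right).$$
Now $1/(d)_2=1-\sum_{i\ge1,\ 2^i\mid d}2^{-i}$, and therefore
$$\sum_{d\le r}\frac1{d\,(d)_2}=\log r+O(1)-\sum_{i\ge1}4^{-i}\bigl(\log r+O(i)\bigr)=\frac23\log r+O(1).$$
Part (2) follows, since $1-\gamma(q)=\frac14+\frac2{3(q^2-1)_2}$.
\end{proof}

\section{The cycle index}
We define the \emph{cycle index} of $T$ to be
$$Z_T\coloneqq\frac1{|\fp|}\sum_{X\in\fp}\ \prod_{\phi\mid f_X}x_{\phi,j_\phi(X)}.$$
For a monic polynomial $f=\prod_\phi\phi^{j_\phi}$ of degree $m$, let $P(f)$ be the coefficient of $\prod_{\phi\mid f}x_{\phi,j_\phi}$ in $Z_T$. This is the proportion of $X\in\fp$ with $f_X=f$.

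Call $f$ \emph{admissible} if it is monic and squarefree of degree $m$ with $f(0)\ne0$ and, when $G$ is orthogonal, $T$ has type (I) and $n=2k$, the product $f(0)\disc U\disc W$ is a square. The next theorem is our substitute for the exact factorisation of the classical cycle indices.

\begin{thm}\label{index}
There is an absolute constant $B\ge1$ with the following properties. Put
$$\omega(\phi,1)\coloneqq Q_\phi^{-1}(1+BQ_\phi^{-1}),\qquad\omega(\phi,j)\coloneqq B^{\sqrt j}\,Q_\phi^{-j}\quad(j\ge2).$$
\begin{enumerate}
\item\label{lower} If $f$ is admissible, then $P(f)\gg\prod_{\phi\mid f}Q_\phi^{-1}(1-Q_\phi^{-1})$.
\item\label{upper} For every $f$ we have $P(f)\ll\prod_{\phi\mid f}\omega(\phi,j_\phi)$. In other words, up to an absolute constant, $Z_T$ is dominated term by term by the coefficient of $y^m$ in
$$\prod_\phi\Bigl(1+\sum_{j\ge1}x_{\phi,j}\,\omega(\phi,j)\,y^{j\deg\phi}\Bigr).$$
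\end{enumerate}
\end{thm}

Two elements of $\fp$ are \emph{similar} if they are conjugate under the unit group $\cB^\times$. We write $\cB_X$, $\fk_X$, $\fp_X$ and $\fs_X$ for the centralisers of $X$ in $\cB$, $\fk$, $\fp$ and $\fs$, and we put $\Sigma\coloneqq\{b^*b\mid b\in\cB^\times\}$.

\begin{lemma}\label{class}
The proportion of elements of $\fp$ that are similar to a given $X\in\fp$ equals
$$\frac{|K|}{|\fk|}\cdot\frac1{|\fp_X|}\cdot\frac{|\cB_X|}{|\cB_X^\times|}\cdot\frac{|\fs_X\cap\Sigma|}{|\fs_X|}.$$
\end{lemma}
\begin{proof}
Let $b\in\cB^\times$. Then $bXb^{-1}$ anticommutes with $T$, and it is skew-adjoint exactly when $b^*b$ commutes with $X$. The fibres of the map $b\mapsto b^*b$ are the cosets $Kb$. So the number of elements of $\fp$ similar to $X$ is
\begin{equation}\label{eq:class}
|K|\,|\fs_X\cap\Sigma|\,/\,|\cB_X^\times|.
\end{equation}
The algebra $\cB_X$ is stable under $*$, and hence $|\cB_X|=|\fk_X||\fs_X|$.

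We next use an argument of Kostant and Rallis \cite{KR}. Let $\tau\colon\cA\to\F_q$ be the matrix trace followed by the trace of $E$ over $\F_q$. The form $\tau(ab)$ on $\cA$ is non-degenerate, and it is invariant under $*$ and under conjugation by $T$. So it is non-degenerate on $\fk$ and on $\fp$. For $a\in\fk$ and $Y\in\fp$ we have $\tau([a,X]Y)=\tau(a[X,Y])$, where the brackets are Lie brackets, and $[X,Y]\in\fk$. Thus $\fp_X$ is the orthogonal space of $[\fk,X]$ in $\fp$, which gives $|\fk|/|\fk_X|=|\fp|/|\fp_X|$. Substituting these two identities in \eqref{eq:class} proves the lemma.
\end{proof}

\subsection{The lower bound: proof of Theorem \ref{index}(\ref{lower})}
Let $f$ be admissible. We first construct $X\in\fp$ with $f_X=f$.

Fix $\phi\mid f$. Let $F_\phi=\F_q[z]/(\phi)$, let $a\in F_\phi^\times$ be the image of $z$, and put $R=F_\phi\otimes_{\F_q}E$. Consider the quaternion algebra over $R$ with generators $T$ and $X$ and relations
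$$T^2=\nu,\qquad X^2=a,\qquad TX=-XT.$$
Since $R$ is a product of at most two finite fields, this algebra is isomorphic to $M_2(R)$. It has an involution which extends the bar map of $E$, fixes $F_\phi$, and satisfies $T^*=T^{-1}$ and $X^*=-X$. This is the adjoint map of a non-degenerate form on $R^2$.

The form may be taken Hermitian if $E\ne\F_q$. Suppose that $E=\F_q$. If $\nu=1$, the skew-adjoint elements are spanned by $X$, so the form is symmetric. If $\nu=-1$, they are spanned by $T$, $X$ and $TX$, so the form is alternating. By Table \ref{tab:K}, this is the same kind as the form on $V$ when $\kappa=1$, and the opposite kind when $\kappa=2$. In the latter case we tensor $R^2$ with a symplectic plane over $F_\phi$.

Composing with the trace from $R$ to $E$, we obtain a space $V_\phi$ of dimension $2\kappa\deg\phi$ over $E$. It carries a form of the required kind, an isometry $T$ with eigenspaces of equal dimension, and a skew-adjoint $X$ anticommuting with $T$. Now put
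$$V'=V_0\perp\mathop{\perp}_{\phi\mid f}V_\phi,$$
where $X=0$ on $V_0$ and $\dim V_0=n-2\kappa m$. In type (I), we let $T$ act on $V_0$ as it does on $W$. In type (II), we have $V_0=0$ unless $\kappa=2$ and $k$ is odd, and then we take $V_0$ to be the plane $\F_q[T]$ with its norm form.

By $(\dagger)$, the pairs $(V',T)$ and $(V,T)$ are isometric, except perhaps in the orthogonal case of type (I). In that case, let $U'$ and $W'$ be the eigenspaces of $T$ on $V'$. Multiplying the $F_\phi$-valued form on one summand by a non-square changes $\disc U'$, so we may assume that $\disc U'=\disc U$. If $n>2k$, we choose the form on $V_0$ so that $\disc W'=\disc W$. If $n=2k$, then $X\colon U'\to W'$ is bijective and $\langle Xu,Xv\rangle=\langle u,-X^2v\rangle$. Hence $\disc W'=f(0)\disc U'=\disc W$, by admissibility. In all cases we may identify $V'$ with $V$, and then $f_X=f$.

We now evaluate the terms in Lemma \ref{class}. An operator commuting with $X$ preserves $V_0$ and each $V_\phi$. The centraliser of $T$ and $X$ in $\End_E(V_\phi)$ is $R$ if $\kappa=1$, and it is the endomorphism algebra of the symplectic plane if $\kappa=2$. In both cases its self-adjoint elements form the field $F_\phi$. Thus
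$$\fs_X=\fs_0\oplus\bigoplus_{\phi\mid f}F_\phi,$$
where the subscript $0$ indicates the objects attached to $(V_0,T)$. On $V_\phi$, the map $Y\mapsto X^{-1}Y$ identifies the component of $\fp_X$ with that of $\fs_X$. Moreover $\fp_0=0$, because either $T$ is scalar on $V_0$, or $\fg_0$ is spanned by $T$. Hence $|\fp_X|=q^m$.

An invertible $s\in\fs$ lies in $\Sigma$ exactly when replacing $\langle u,v\rangle$ by $\langle su,v\rangle$ does not change the isometry type of $(V,T)$. Take $s=(s_0,(s_\phi)_\phi)$ with $s_0\in\Sigma_0$ and $s_\phi\in F_\phi^\times$. By $(\dagger)$ we have $s\in\Sigma$, provided that, in the orthogonal case of type (I), the product of the norms of the $s_\phi$ is a square in $\F_q$. This holds for half of the choices of $(s_\phi)_\phi$. Since $\cB_0$ is a product of at most two matrix algebras, we also have
$$|\Sigma_0|=|\cB_0^\times|/|K_0|\gg|\cB_0|/|\fk_0|=|\fs_0|.$$
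Therefore $|\fs_X\cap\Sigma|/|\fs_X|\gg\prod_{\phi\mid f}(1-Q_\phi^{-1})$. Lemma \ref{class} and \eqref{eq:orders} now give
$$P(f)\gg q^{-m}\prod_{\phi\mid f}(1-Q_\phi^{-1}),$$
which is the required bound. \qed

\subsection{The upper bound: proof of Theorem \ref{index}(\ref{upper})}
\begin{lemma}\label{dimension}
For every $X\in\fp$ we have $|\fp_X|\ge q^m$.
\end{lemma}
\begin{proof}
Let $\theta$ generate $\F_{q^m}^\times$. The minimal polynomials of $\theta$ and $\theta^2$ have degree $m$, and their constant terms lie in different square classes. So one of them is admissible. By the previous subsection, $\fp$ contains an element with $2m$ distinct non-zero eigenvalues.

Consequently, the set of $Y\in\fp\otimes\K$ for which $Y,Y^3,\dots,Y^{2m-1}$ are linearly independent is non-empty. It is Zariski open, and hence dense. For such $Y$, these odd powers show that the centraliser of $Y$ in $\fp\otimes\K$ has dimension at least $m$. The last condition is Zariski closed, so it holds for all $Y$.
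\end{proof}

By Lemmas \ref{class} and \ref{dimension} and by \eqref{eq:orders},
\begin{equation}\label{eq:sum}
P(f)\ll q^{-m}\sum_X\frac{|\cB_X|}{|\cB_X^\times|},
\end{equation}
where $X$ runs over representatives of the similarity classes with $f_X=f$. By the Noether--Deuring theorem, the similarity class of $X$ is determined by the isomorphism type of the module $\overline V$. So it is determined by the partitions $\lambda_\phi(X)$, for $\phi\ne z$, together with the multiset of strings.

The primary decomposition of $X^2$ gives $\cB_X=\prod_\phi\cB_\phi$. Modulo its radical, $\cB_\phi$ is a product of, say, $r_\phi$ matrix algebras over finite fields. Each of these fields contains a root of $\phi$, namely the image of the central element $X^2$, and so has order at least $Q_\phi$. The proportion of units in a matrix algebra over a field of order $Q$ is at least $1-\sum_{i\ge1}Q^{-i}$. Hence
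\begin{equation}\label{eq:units}
\frac{|\cB_\phi|}{|\cB_\phi^\times|}\le\Bigl(1-\frac1{Q_\phi-1}\Bigr)^{-r_\phi}\le2^{r_\phi}.
\end{equation}

Let $e_\phi$ be the number of pairwise non-isomorphic indecomposable summands of $\overline V$ belonging to the roots of $\phi$. The algebra $\cB_\phi\otimes_{\F_q}\K$ has at least $r_\phi\deg\phi$ simple quotients. If $E=\F_q$, it is the endomorphism algebra of the corresponding part of $\overline V$. Otherwise it is the product of that algebra and its opposite. Therefore
\begin{equation}\label{eq:r}
r_\phi\deg\phi\le2e_\phi.
\end{equation}
We can now bound the contribution of each $\phi$ to \eqref{eq:sum}. We use the fact that the number of partitions of $j$ is $\exp(O(\sqrt j))$.

\smallskip
\emph{The factors $\phi\ne z$.} Here $e_\phi/\deg\phi$ is the number of distinct parts of $\lambda_\phi$, which is at most $\sqrt{2j_\phi}$. If $j_\phi=1$, there is a single partition and $r_\phi\le2$, so by \eqref{eq:units} the contribution is $1+O(Q_\phi^{-1})$. If $j_\phi\ge2$, then by \eqref{eq:units} and \eqref{eq:r} the sum over all $\lambda_\phi$ is at most $\exp(O(\sqrt{j_\phi}))$.

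\smallskip
\emph{The factor $\phi=z$.} For each $i\ge1$, exactly four types of string meet $\overline U$ in dimension $i$: one of length $2i-1$, two of length $2i$, and one of length $2i+1$. The only other strings are lines in $\overline W$, and their number is forced by $\dim\overline W$. By \eqref{eq:strings}, the multiset of strings is therefore determined by four partitions of total size at most $2j_z+1$. So there are at most $\exp(O(\sqrt{j_z+1}))$ possibilities, and for each of them $e_z\ll\sqrt{j_z+1}$. The contribution is at most $\exp(O(\sqrt{j_z+1}))$, however large $n-2k$ may be. When $j_z\le1$, we absorb it into the implied constant.

\smallskip
Multiplying these contributions and using $q^{-m}=\prod_\phi Q_\phi^{-j_\phi}$, we obtain the result for a suitable $B$. \qed

\section{Products of odd order}
In this section we write $\gamma=\gamma(q)$. By \eqref{eq:reduction}, $\pi(S,t)\asymp\sum_{f\text{ good}}P(f)$. Since $m\asymp k$, we have to show that this sum is $\asymp m^{-\gamma}$.

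\subsection{The upper bound in Theorem \ref{main}}
In $Z_T$, set $x_{\phi,j}=1$ if $\phi$ is good, and $x_{\phi,j}=0$ otherwise. Theorem \ref{index}(\ref{upper}) gives $\pi(S,t)\ll M(m)$, where
$$\sum_{r\ge0}M(r)y^r\coloneqq\prod_{\phi\text{ good}}\Bigl(1+\sum_{j\ge1}\omega(\phi,j)y^{j\deg\phi}\Bigr).$$
To estimate $M(m)$ we use a standard device for multiplicative functions (see \cite{HR}). For each $f$ contributing to $M(m)$, write $m=\sum_\phi j_\phi\deg\phi$, and remove the factor $\phi^{j_\phi}$ from $f$ in the corresponding term. This gives
$$mM(m)\le\sum_{i=1}^m a_iM(m-i),\qquad\text{where}\quad a_i\coloneqq i\sum_{j\deg\phi=i}\omega(\phi,j).$$
There are at most $q^d/d$ irreducible polynomials of degree $d$. So the terms with $j=1$ contribute $O(1)$ to $a_i$, and those with $j\ge2$ contribute $O(iB^{\sqrt i}q^{-i/2})=O(1)$.

Moreover, $\sum_{j\ge1}\omega(\phi,j)=Q_\phi^{-1}+O(Q_\phi^{-2})$ and $\sum_\phi Q_\phi^{-2}\ll1$. By Lemma \ref{count}(2),
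$$mM(m)\ll\sum_{r\le m}M(r)\le\prod_{\substack{\phi\text{ good}\\ \deg\phi\le m}}\Bigl(1+\sum_{j\ge1}\omega(\phi,j)\Bigr)\ll m^{1-\gamma}.$$
Hence $\pi(S,t)\ll m^{-\gamma}$. \qed

\subsection{The lower bound in Theorem \ref{main}}
For squarefree $f$, put $w(f)\coloneqq\prod_{\phi\mid f}Q_\phi^{-1}(1-Q_\phi^{-1})$. By Theorem \ref{index}(\ref{lower}),
\begin{equation}\label{eq:lower}
\pi(S,t)\gg\sum_{f\text{ good and admissible}}w(f).
\end{equation}
Let $\mathcal L_d$ be the set of good $\phi$ of degree $d$ for which $\phi(0)$ is a non-square. By Lemma \ref{count}(1),
\begin{equation}\label{eq:light}
\sum_{\phi\in\mathcal L_d}w(\phi)\gg\frac1d\qquad\text{whenever $q^d$ exceeds an absolute constant.}
\end{equation}

\smallskip
\emph{Large $m$.} Suppose that $m\ge m_0$, where $m_0$ is a sufficiently large absolute constant. Put $r=\lfloor m/10\rfloor$, and let $\mathcal P$ be the set of good $\phi\ne z$ of degree at most $r$.

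Form a random squarefree polynomial by including each $\phi\in\mathcal P$ independently, with probability $w(\phi)/(1+w(\phi))\le Q_\phi^{-1}$. Its expected degree is at most $r$. By Markov's inequality, its degree is at most $2r$ with probability at least $1/2$. Let $\mathcal F$ be the set of squarefree products of members of $\mathcal P$ of degree at most $2r$. Then Lemma \ref{count}(2) gives
\begin{equation}\label{eq:small}
\sum_{f_0\in\mathcal F}w(f_0)\ge\frac12\prod_{\phi\in\mathcal P}(1+w(\phi))\gg m^{1-\gamma}.
\end{equation}

Fix $f_0\in\mathcal F$, and let $D=m-\deg f_0\ge4m/5$. We complete $f_0$ to a good squarefree polynomial of degree $m$ in two ways:
\begin{itemize}
\item[(a)] $f=f_0\phi_1$, with $\phi_1\in\mathcal L_D$;
\item[(b)] $f=f_0\phi_1\phi_2$, with $\phi_1\in\mathcal L_d$, $\phi_2\in\mathcal L_{D-d}$ and $m/5\le d\le m/3$.
\end{itemize}
In (b) we have $D-d>m/3\ge d$, so $\phi_1$ and $\phi_2$ are distinguished by their degrees. By \eqref{eq:light}, each of the two families has total weight $\gg w(f_0)/m$.

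The square class of $f(0)$ is constant on each family, and it differs between the two. So at least one family consists of admissible polynomials. Finally, $f_0$ can be recovered from $f$ as the product of its irreducible factors of degree at most $r$. Thus \eqref{eq:lower} and \eqref{eq:small} yield $\pi(S,t)\gg m^{-\gamma}$.

\smallskip
\emph{Small $m$.} Suppose that $m<m_0$. Then $k<2m_0$, and we must show that $\pi(S,t)\gg1$. If $n\le4m_0$, this follows from \eqref{eq:PW}. Otherwise $n>2k$, so $T$ has type (I) and admissibility imposes no condition on the square class of $f(0)$.

If $q$ exceeds a suitable absolute constant, then \eqref{eq:lower} and \eqref{eq:light}, with $d=m$, give the result.

If $q$ is bounded, consider the condition $X^2|_U=0$. It forces $f_X=z^m$, which is good. It consists of at most $2k^2$ quadratic equations on the $\F_q$-space $\fp$, and $X=0$ is a solution. Warning's second theorem \cite{Warning} states that a soluble system of polynomial equations in $N$ variables over $\F_q$, whose degrees sum to $\Delta$, has at least $q^{N-\Delta}$ solutions. By \eqref{eq:reduction}, $\pi(S,t)\gg q^{-4k^2}\gg1$. This completes the proof of Theorem \ref{main}. \qed

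\section{Involution centralisers}

\subsection{Arbitrary groups of Lie type: proof of Corollary \ref{cor:rank}}
For classical groups, the bound follows from Theorem \ref{main}, because $k\ll r$ and $\gamma(q)<3/4$. The exceptional groups have bounded rank, so they are covered by \eqref{eq:PW}.

Now let $\alpha<3/4$, and fix a prime $q$ with $(q^2-1)_2$ so large that $\gamma(q)>\alpha$. For large $n$, choose a non-degenerate subspace of even dimension $k$ with $n/4\le k<n/2$, of square discriminant in the orthogonal case. The map acting as $-1$ on this subspace and as $1$ on its orthogonal complement lies in $\Omega$. By Theorem \ref{main}, its image $t\in S$ satisfies $\pi(S,t)\ll n^{-\gamma(q)}=o(n^{-\alpha})$. \qed

\subsection{Bray's algorithm: proof of Corollary \ref{cor:bray}}
We use the following consequence of a theorem of Jaikin-Zapirain and Pyber \cite[Theorem~1]{JZP}. If a finite group is generated by $d$ elements and has at most $s$ non-abelian composition factors, then $O(d+\log(s+1))$ independent uniformly random elements generate it with probability at least $1/e$.

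By the proof of Lemma \ref{cayley}, $C_S(t)$ contains the image of $K\cap\Omega$ with index at most $2$. By Table \ref{tab:K}, it is therefore generated by boundedly many elements, and it has at most four non-abelian composition factors. So there is an absolute constant $A$ such that $A$ independent uniformly random elements generate $C_S(t)$ with probability at least $3/4$.

Replacing $g$ by $ug$, with $u\in C_S(t)$, leaves $tt^g$ unchanged. Hence the draws for which $tt^g$ has odd order return independent uniformly random elements of $C_S(t)$. The expected number of draws needed to obtain $A$ of these is $A/\pi(S,t)$. By Markov's inequality, $\lceil4A/\pi(S,t)\rceil$ draws suffice with probability at least $3/4$. Part (1) now follows from Theorem \ref{main}.

If $C_S(t)$ is not generated by involutions, then a successful run must contain a draw for which $tt^g$ has odd order. Hence $N(S,t)\,\pi(S,t)\ge1/2$, and Theorem \ref{main} gives the bound in (2).

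Suppose finally that $S=\PSL_n(q)$, with $n$ odd and $q\equiv1\pmod4$. Then $t$ has type (I), and $C_S(t)$ is the quotient of
$$\{(g_1,g_2)\in\GL_k(q)\times\GL_{n-k}(q)\mid\det g_1\det g_2=1\}$$
by a group of scalars of odd order. So $\det g_1$ induces a homomorphism from $C_S(t)$ onto a cyclic group of order $4$, and $C_S(t)$ is not generated by involutions. Taking $k\asymp n$ and $(q-1)_2$ large shows that the exponent $3/4$ is optimal. \qed

\end{document}
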